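\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\mathrm{Tr}}
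\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dlog}{\mathrm{dlog}\,}
\newcommand{\Var}{\mathrm{Var}_{\F_q}}

\begin{document}
\title{Rationality of $\mbox{dlog}$ zeta functions over the sphere spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For odd $q$, the ring $\mathrm{GW}(\F_q)$ is the stable cohomotopy ring of the circle. The dlog $\A^1$-zeta function of a smooth proper variety $X$, which Hu proved to be rational, records the coverings of the circle defined by Frobenius on the sets $X(\F_{q^m})$. We prove rationality with the circle replaced by any finite complex, Frobenius by any group of piecewise automorphisms, and $X$ by any variety over any finite field. It follows that the point counts $K_n(\Var)\to\pi_n\Sph$ over the fields $\F_{q^m}$ have a rational generating series on every class, in every degree. The proof is a trace formula with coefficients in the sphere spectrum. It holds for all $m$ away from the characteristic, and for large $m$ at the characteristic.
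\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a variety over a finite field $\F_q$ of characteristic $p$. By Dwork's theorem \cite{Dwo60}, or by Grothendieck's trace formula \cite{SGA5}, the series
\[
\dlog\zeta_X=\sum_{m\geq1}|X(\F_{q^m})|\,t^{m-1}
\]
is rational. For smooth proper $X$, Bilu, Ho, Srinivasan, Vogt and Wickelgren \cite{BHSVW} replaced the $m$-th coefficient by an endomorphism of the motivic sphere spectrum, the trace $\Tr(\varphi^m)\in\mathrm{GW}(\F_q)$ of the $m$-th power of Frobenius. They sought a rationality theorem for the resulting series $\dlog\zeta_X^{\A^1}$ and a cohomological trace formula to explain it, and they found both for simple cellular schemes. Hu \cite{Hu23} then proved rationality for all smooth proper $X$, by a $2$-adic study of power sums of Frobenius eigenvalues.

Hu's theorem involves only the groups $\pi_0$ and $\pi_1$ of the sphere spectrum $\Sph$, as we now explain. Let $\pi^0(B)$ be the stable cohomotopy ring of a finite complex $B$. If $B$ is connected, it is the direct sum of $\Z$ and a finite group. A covering of $B$ of degree $n$ has a class in $\pi^0(B)$, the transfer of $1$. This is also the class of the composite $B\to B\Sigma_n\to\Omega^\infty\Sph$. For the circle,
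\[
\pi^0(S^1)=\pi_0\Sph\oplus\pi_1\Sph=\Z[\varepsilon]/(2\varepsilon,\varepsilon^2),
\]
and the class of a covering is $n$ or $n+\varepsilon$ according as its monodromy is even or odd. For odd $q$ this ring is $\mathrm{GW}(\F_q)$, with $\varepsilon=\langle u\rangle-\langle1\rangle$ for a non-square $u$. Hoyois' formula \cite{Hoy14}, in the form \cite[Theorem 8.9]{BHSVW}, says that $\Tr(\varphi^m)$ is the class of the covering defined by Frobenius on $X(\F_{q^m})$. This suggests a zeta function which sees the whole sphere spectrum.

\begin{definition}\label{def-zeta}
A \emph{piecewise automorphism} of $X$ is a bijection of $X(\overline{\F}_q)$ whose graph is a constructible subset of $X\times X$ defined over $\F_q$. These form a group $\Gamma(X)$, which contains Frobenius and acts on each $X(\F_{q^m})$. Given a connected finite complex $B$ and a homomorphism $\pi_1(B)\to\Gamma(X)$, let $N_m\in\pi^0(B)$ be the class of the covering with fibre $X(\F_{q^m})$, and put
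\[
\dlog\zeta^{\Sph}_{X,B}=\sum_{m\geq1}N_m\,t^{m-1}\in\pi^0(B)[[t]].
\]
\end{definition}

When $B$ is a point we get $\dlog\zeta_X$. When $q$ is odd and $B$ is a circle acting through Frobenius we get $\dlog\zeta_X^{\A^1}$. Hu's method rests on the fact that the latter is determined by the former. Already for other automorphisms, cohomology with coefficients in $\mathbb{Q}_\ell$ does not determine $N_m$.

\begin{example}
Let $H=\langle g,\varphi\rangle\cong(\Z/2)^2$. Regard the $H$-sets
\[
H\sqcup\mathrm{pt}\sqcup\mathrm{pt}\qquad\mbox{and}\qquad H/\langle g\rangle\sqcup H/\langle\varphi\rangle\sqcup H/\langle g\varphi\rangle
\]
as finite \'etale $\F_q$-schemes with an automorphism $g$. Their permutation characters agree. But $g$ is even on the rational points of the first, and odd on those of the second.
\end{example}

\begin{problem}
Let $X$ and $B$ be as in Definition \ref{def-zeta}.
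\begin{enumerate}
\item[(i)] Is $\dlog\zeta^{\Sph}_{X,B}$ rational?
\item[(ii)] Is $N_m$ the trace of the $m$-th power of Frobenius on a cohomology of $X$?
\end{enumerate}
\end{problem}

We answer (ii) in Theorem \ref{thm-trace}, and deduce the following.

\begin{theorem}\label{thm-main}
For every variety $X$ over $\F_q$ and every homomorphism $\pi_1(B)\to\Gamma(X)$, the series $\dlog\zeta^{\Sph}_{X,B}$ is rational, with denominator in $1+t\Z[t]$. More precisely, the sequence of torsion classes $N_m-|X(\F_{q^m})|$ is eventually periodic, and its prime-to-$p$ component is periodic.
\end{theorem}

The word ``eventually'' is needed: by \cite{Hu23}, squaring is an odd permutation of $\F_{2^m}$ only for $m=2$.

The theorem has a universal form. Let $K(\Var)$ be Zakharevich's spectrum \cite{Zak17}, whose $\pi_0$ is the Grothendieck ring of varieties. Taking $\F_{q^m}$-points defines a map $\#_m:K(\Var)\to K(\mathrm{FinSet})=\Sph$.

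\begin{theorem}\label{thm-K}
For every $n\geq0$ and $x\in K_n(\Var)$, the series $\sum_m\#_m(x)t^{m-1}\in\pi_n\Sph[[t]]$ is rational. For $n>0$ the sequence $\#_m(x)$ is eventually periodic, and its prime-to-$p$ component is periodic.
\end{theorem}

The case $n=0$ is Dwork's, and Hu's theorem concerns the Frobenius loop in degree $1$. Here are some more concrete consequences.

\begin{corollary}\label{cor-main}
Let $X$ be a variety over $\F_q$, and let $j>0$.
\begin{enumerate}
\item[(i)] The sign of any $g\in\Gamma(X)$ on $X(\F_{q^m})$ is eventually periodic in $m$. It is periodic if $q$ is odd.
\item[(ii)] For $z\in H_j(\Gamma(X),\Z)$, the images of $z$ in $H_j(\Sigma_\infty,\Z)$ under the actions on the sets $X(\F_{q^m})$ form an eventually periodic sequence.
\item[(iii)] For $z\in H_j(\mathrm{Aut}(\A^n_{\F_q}),\Z_{(p)})$, the image of $z$ in $H_j(\Sigma_\infty,\Z_{(p)})$ is zero for all large $m$.
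\end{enumerate}
\end{corollary}

Campbell, Wolfson and Zakharevich \cite{CWZ} lifted $\ell$-adic cohomology to a map of spectra $K(\Var)\to K(\mathrm{Aut}(\Z_\ell))$, and asked what arithmetic information the groups $K_n(\Var)$ carry. Zakharevich \cite{Zak22} used point counts over extension fields to detect classes in $K_1$. Theorem \ref{thm-K} requires a trace formula relating point counts to cohomology in these higher degrees.

The proof has three steps. A piecewise automorphism does not act on cohomology, so in Section \ref{sec-cohomology} we glue the cohomologies of different stratifications by a Rees construction. In Section \ref{sec-localization} we localize the trace at the fixed points of Frobenius on a diagram of products of projective lines. This follows the Lefschetz--Verdier argument of \cite[III]{SGA5} and its categorical form in \cite{LZ22}. In Section \ref{sec-proof} we show that the unwanted local terms vanish over all of $B$, which is more than vanishing at each point of $B$. Away from $p$ we use that Frobenius is contracting, an idea due to Fujiwara \cite{Fuj97} and Varshavsky \cite{Var07}; see also \cite{GV20}. At $p$ we use Frobenius modules on the spherical projective line. Our models there are the mod $p$ formulas of Katz \cite{Kat73} and Fulton \cite{Ful78}, Takata's formula mod $p^n$ for large powers of Frobenius \cite{Tak12}, and the Riemann--Hilbert correspondence of \cite{BL19}. Unlike Hu, we do not give explicit bounds for the periods.

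\section*{Notations}
A variety is a reduced separated $\F_q$-scheme of finite type. We put $k=\overline{\F}_q$ and $Q=q^m$. The letter $\varphi$ denotes the $q$-power Frobenius and its $k$-linear base change. Categories of modules and of sheaves of spectra are $\infty$-categories, functors between them are derived, and $\one$ is the tensor unit. We will use the following fact repeatedly.
\begin{enumerate}
\item[(N)] Suppose that a functor with stable target has a natural filtration of length $n$. If each of $n$ composable maps is sent to zero by all the graded pieces, then the functor sends their composite to zero.
\end{enumerate}
Indeed, each of the maps moves one step down the filtration.

\section{Rationality and the trace formula}\label{sec-rationality}

\begin{definition}
A \emph{family} is a functor $i\mapsto X_i$ from a finite poset $P$ to varieties, such that $X_i\to X_j$ is bijective on $k$-points for all $i\leq j$. The sets $X_i(\F_Q)$ form a covering of $B=|P|$, whose class we denote by $N_m\in\pi^0(B)$.
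\end{definition}

The coverings in Definition \ref{def-zeta} come from a family. Indeed, we may assume that $B=|P|$ and that the homomorphism is given by a functor $(g_{ij})_{i\leq j}$ from $P$ to $\Gamma(X)$. Let $E_i\subset\prod_{j\geq i}X$ be the constructible set of all $(g_{ij}x)_{j\geq i}$. The projections $E_i\to E_j$ are bijective. By descending induction, partition $E_i$ into finitely many subvarieties, each of which maps into one member of the partition of $E_j$ for every $j>i$. Let $X_i$ be their disjoint union.

\begin{definition}
Let $\ell$ be a prime. Put $\kappa=\F_\ell$ if $\ell\neq p$, and $\kappa=k$ if $\ell=p$. A \emph{coefficient ring at $\ell$} is a connective $E_\infty$-ring $\Lambda$ such that $\pi_0\Lambda$ is a ring $W_s(\kappa)$ of truncated Witt vectors and $\bigoplus_n\pi_n\Lambda$ has finite length over it.
\end{definition}

Such a $\Lambda$ is a finite extension of shifts of $\kappa$. Hence the \emph{reduction} $-\otimes_\Lambda\kappa$ detects isomorphisms and boundedness. It also detects perfect complexes \cite[Proposition 2.7.3.2]{SAG}.

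\begin{lemma}\label{lem-coefficients}
For every finite complex $B$ and prime $\ell$, there is a coefficient ring $\Lambda$ at $\ell$ such that $\pi^0(B)\to\Lambda^0(B)$ is injective on $\ell$-primary torsion.
\end{lemma}
\begin{proof}
The $E_\infty$-ring $\mathrm{Tot}_{s-1}(\F_\ell^{\otimes(\bullet+1)})$ is the cofibre of $I^{\otimes s}\to\Sph$, where $I=\fib(\Sph\to\F_\ell)$ \cite[Proposition 2.14]{MNN}. It is connective, its homotopy groups are finite, and its $\pi_0$ is $\Z/\ell^s$. Let $\Lambda_0$ be its truncation in degrees $\leq\dim B$. The kernel of $\pi^0(B)\to\Lambda_0^0(B)$ consists of the classes of Adams filtration at least $s$. By convergence of the Adams spectral sequence, for large $s$ it contains no nonzero $\ell$-primary torsion. If $\ell\neq p$, take $\Lambda=\Lambda_0$. If $\ell=p$, take the ind-\'etale extension of $\Lambda_0$ with $\pi_0=W_s(k)$, which contains $\Lambda_0$ as a direct summand.
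\end{proof}

In Section \ref{sec-cohomology} we construct the \emph{cohomology} $(W,F)$ of a family with coefficients in $\Lambda$. It is assembled from the compactly supported cohomology of strata of the $X_i$. Here $W$ is a dualizable object of a stable symmetric monoidal category $\cA$ with $\pi_0\End(\one)=\Lambda^0(B)$. The Frobenius $F$ is an automorphism of $W$, and $\pi_0\End(W)$ has finite length over $\pi_0\Lambda$.

\begin{theorem}[Trace formula]\label{thm-trace}
Let $(W,F)$ be the cohomology of a family over $B$, with coefficients in a coefficient ring $\Lambda$ at $\ell$. Then
\[
N_m=\Tr(F^m\mid W)\quad\mbox{in}\ \Lambda^0(B)
\]
for all $m\geq1$ if $\ell\neq p$, and for all sufficiently large $m$ if $\ell=p$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We prove it for any family over a connected $B$. Fix $\ell$, and choose $\Lambda$ by Lemma \ref{lem-coefficients}. The subalgebra of $\pi_0\End(W)$ generated by $F$ is artinian, and its residue fields are algebraic over $\F_\ell$. Its units are therefore torsion, so $F$ has finite order. By Theorem \ref{thm-trace}, the image of $N_m$ in $\Lambda^0(B)$ is periodic if $\ell\neq p$, and eventually periodic if $\ell=p$. Restricting to a point of $B$ gives the same for $|X(\F_{q^m})|$ in $\pi_0\Lambda$. Hence it holds for the $\ell$-primary component of $N_m-|X(\F_{q^m})|$. Only finitely many primes divide the order of the torsion of $\pi^0(B)$. This proves the periodicity, and rationality follows from that of $\dlog\zeta_X$.
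\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-K}]
We may assume $n>0$. By construction \cite{Zak17}, $\Omega^\infty K(\Var)$ is the group completion of $|\mathcal{W}|$. The objects of $\mathcal{W}$ are finite tuples of varieties, and its morphisms are decompositions into locally closed subvarieties. By the group completion theorem, $\Sigma^\infty_+\Omega^\infty K(\Var)$ is obtained from $\Sigma^\infty_+|\mathcal{W}|$ by inverting $\pi_0|\mathcal{W}|$. So $x$ is the image of a stable homotopy class $y$ of $|\mathcal{W}|$, translated by $-[Z]$ for some variety $Z$.

By simplicial approximation, $y$ lifts to $\pi_n\Sigma^\infty_+|P|$ for a functor from a finite poset $P$ to $\mathcal{W}$. Taking disjoint unions turns this functor into a family, and
\[
\#_m(x)=\big\langle N_m-|Z(\F_{q^m})|,\ y\big\rangle\in\pi_n\Sph .
\]
Since $\pi_n\Sph$ is finite, it remains to apply the preceding proof to the components of $P$ and to $Z$.
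\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
Part (i) is the case $B=S^1$ of Theorem \ref{thm-main}. In (ii), $z$ comes from a connected finite complex $B$, and the map $B\to B\Sigma_\infty^+=\Omega^\infty_0\Sph$ has class $N_m-|X(\F_{q^m})|$. In (iii), for $n\geq1$, we have $W=0$ at $\ell=p$ by Remark \ref{rmk-honest}. So this map is $p$-locally null for large $m$.
\end{proof}

In the rest of the paper we fix a family and a coefficient ring $\Lambda$, and prove Theorem \ref{thm-trace}.

\section{The cohomology of a family}\label{sec-cohomology}

\subsection{Stratifications}
\begin{lemma}\label{lem-strata}
Without changing the coverings, we may assume that each $X_i$ is a finite disjoint union of quasi-affine varieties $X_\alpha$, $\alpha\in S_i$, called pieces, with the following properties.
\begin{enumerate}
\item[(i)] For $j\geq i$, each $X_\alpha$ maps by a finite universal homeomorphism onto a locally closed subvariety of one piece of $X_j$.
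\item[(ii)] There is an injection $\nu:S_i\to\mathbb{N}$ such that the image of $\bigcup_{\nu(\alpha)\geq n}X_\alpha$ in $X_j$ is closed for all $n$ and all $j\geq i$.
\end{enumerate}
\end{lemma}
\begin{proof}
By descending induction we replace $X_i$ by the disjoint union $X_i'$ of the members of a partition. Since $X_j'\to X_j$ is a monomorphism, the $X'_i$ will again form a functor.

The transition maps are surjective and radicial. So $X_i$ and the $X_j'$, $j>i$, give finitely many topologies on one set, with the same constructible subsets and the same dimensions of points. Call a subset saturated if it is closed in all of them. Starting from a constructible set $E$, take closures repeatedly in all the topologies. The dimension of the set of added points drops at each round. Hence $E$ has a smallest saturated superset, obtained by adding points of dimension less than $\dim E$.

Let $Z$ be nonempty and saturated, and let $\eta\in Z$ have maximal dimension. Every sufficiently small open neighbourhood $U$ of $\eta$ in $Z\subset X_i$ is quasi-affine and satisfies (i). The saturation $Z'$ of $Z\setminus U$ does not contain $\eta$. Take $Z\setminus Z'$ as the next piece, and continue with $Z'$. Starting from $Z=X_i$, and numbering the pieces in order, we obtain (i) and (ii).
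\end{proof}

Choose immersions $X_j\to(\PP^1)^{n_j}$ and put $Y_i=\prod_{j\geq i}(\PP^1)^{n_j}$. Then $X_i$ is locally closed in $Y_i$, and the transition maps are induced by projections.

Let $T$ be the poset of pairs $c=(i\leq j)$ in $P$, where $c\leq d=(i'\leq j')$ if $i\leq i'\leq j'\leq j$. We keep these meanings of $c$ and $d$ throughout. Put $X_c=X_j$ and $Y_c=Y_j$, and write $f:Y_d\to Y_c$ for the projection. The map $c\mapsto j$ induces a homotopy equivalence $|T|\simeq B$ which matches the coverings.

\subsection{A Rees sheaf}
The cohomology of $X_i$ is the associated graded of a filtration on that of $X_j$. We interpolate between them using graded parameters, which do not enlarge the ring where traces live.

Let $G$ be the free abelian group on symbols $[\alpha]$, for $\alpha\in\bigsqcup_iS_i$. For $c=(i\leq j)$, let $M_c\subset G$ be the submonoid generated by
\begin{enumerate}
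\item[(a)] $\pm([\tilde\alpha]-[\alpha])$, where $\tilde\alpha\in S_h$ with $h\leq i$, and $X_{\tilde\alpha}$ maps into the piece $X_\alpha$ of $X_i$;
\item[(b)] $[\alpha]-[\beta]$, where $\alpha,\beta\in S_i$, and the image of $X_\alpha$ in $X_j$ meets the closure of the image of $X_\beta$.
\end{enumerate}
For $d=(i'\leq j')$, define a linear form $\nu_d$ on the span of the $S_h$ with $h\leq j'$. It sends $[\alpha]$ to $\nu(\alpha')$, where $X_{\alpha'}$ is the piece of $X_{j'}$ into which $X_\alpha$ maps.

\begin{lemma}\label{lem-face}
If $c\leq d$, then $\nu_d\geq0$ on $M_c$ and $M_c\cap M_d=\{g\in M_c:\nu_d(g)=0\}$. If $c\leq d\leq d'$, then $M_c\cap M_{d'}\subset M_d$.
\end{lemma}
\begin{proof}
The form $\nu_d$ kills $M_d$, because the pieces of $X_{j'}$ are closed in $X_{j'}$. The generators (a) of $M_c$ lie in $M_d$. On a generator (b) of $M_c$ we have $\nu_d\geq0$ by Lemma \ref{lem-strata}(ii), with equality only if $X_\alpha$ and $X_\beta$ map into the same piece of $X_{j'}$. That piece is homeomorphic to its image in $X_j$. So in this case the closure relation already holds in $X_{j'}$, and the generator lies in $M_d$. This proves the first assertion. The second follows, since two pieces which map into the same piece of $X_{d'}$ also map into the same piece of $X_d$.
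\end{proof}

Adjoin an absorbing base point to each monoid. Define $(M_c)_+\to(M_d)_+$ to be the identity on $M_c\cap M_d$ and to send the rest to the base point. By Lemma \ref{lem-face}, this makes $c\mapsto(M_c)_+$ a functor to $G$-graded pointed commutative monoids. We get a diagram of $G$-graded $E_\infty$-rings $R_c=\Lambda[M_c]$. Each graded component of $R_c$ is $\Lambda$ or $0$, and that of degree $0$ is $\Lambda$. Let $R_c(g)$ be the free module on a generator of degree $g$.

For a point $x$ of $X_c$, let $\alpha(x)\in S_i$ be the piece whose image contains $x$. Put
\[
L_{c,x}=([\alpha(x)]+M_c)_+,\qquad U_{c,g}=\{x\in X_c: g\in[\alpha(x)]+M_c\}\quad(g\in G).
\]
By (b), $U_{c,g}$ is open in $X_c$. Let $J_c$ be the graded Zariski sheaf of pointed sets on $Y_c$ whose component of degree $g$ is the constant sheaf $S^0$ on $U_{c,g}$, extended by the base point. The inclusions $U_{c,g}\subset U_{c,g+g'}$, for $g'\in M_c$, make it a module over $(M_c)_+$. Its stalk at $x\in X_c$ is the free module $L_{c,x}$ of rank one.

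\begin{lemma}
For $c\leq d$ there is a map $f^{-1}J_c\to J_d$ whose stalk at $x\in X_d$ is the base change map $L_{c,f(x)}\to L_{d,x}$. These maps are linear and compatible with composition.
\end{lemma}
\begin{proof}
In degree $g$ the map exists if $E=U_{d,g}\cap f^{-1}U_{c,g}$ is closed in $f^{-1}U_{c,g}$ and open in $U_{d,g}$. Openness is clear. For $x\in U_{c,g}$ we have $\nu_d([\alpha(x)])\leq\nu_d(g)$, with equality exactly when $x\in f(E)$, by Lemma \ref{lem-face}. So $E$ is the preimage of $U_{c,g}$ in at most one piece of $X_d$. By Lemma \ref{lem-strata}, $f(E)$ is closed in $U_{c,g}$ and $E\to f(E)$ is finite. Hence $E$ is closed in $f^{-1}U_{c,g}$. The remaining assertions are checked on stalks.
\end{proof}

\subsection{Realization}
For $Y=(\PP^1)^n$ we define a category $\cD(Y)$.
\begin{itemize}
\item If $\ell\neq p$, it consists of the hypercomplete \'etale sheaves of $\Lambda$-modules on $Y_k$.
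\item If $\ell=p$, it consists of the quasi-coherent sheaves on $Y_\Lambda=(\PP^1_\Lambda)^n$. Here $\PP^1_\Lambda$ is glued from the monoid algebras $\Lambda[x]$ and $\Lambda[x^{-1}]$, and $\varphi$ is lifted by $x\mapsto x^q$.
\end{itemize}
Direct images along projections, diagonals and $\varphi$ preserve colimits, and satisfy base change and the projection formula. For $\ell=p$ they preserve perfect complexes. These facts follow by reduction from the classical ones.

A \emph{Frobenius module} is an object $A$ with a map $u:A\to\varphi_*A$, or equivalently $\varphi^*A\to A$. It is \emph{bijective} if $A\to\varphi_*A$ is an isomorphism. Its \emph{perfection} $A^{\perf}=\varinjlim\varphi^n_*A$ is bijective. We say that $A$ \emph{has exponent $e$} if $u^e:A\to\varphi_*^eA$ is null. Exponents add in extensions, as in (N). If $A$ is compact and $A^{\perf}=0$, then $A$ has a finite exponent.

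\begin{lemma}\label{lem-realization}
There is a colimit-preserving realization functor from Zariski sheaves of spectra on $Y$ to bijective Frobenius modules in $\cD(Y)$. It is symmetric monoidal and coherently compatible with inverse images under projections; for $\ell=p$ these operations are taken over $\cO^{\perf}$. Write $\Lambda_U$ for the realization of the constant sheaf on a locally closed subset $U$, extended by zero.
\begin{enumerate}
\item[(i)] $R\Gamma(Y,\Lambda_U)$ is a perfect $\Lambda$-module, with reduction $R\Gamma_c(U_k,\F_\ell)\otimes\kappa$.
\item[(ii)] If a projection $f$ maps $U$ by a finite universal homeomorphism onto a locally closed subvariety, then $\Lambda_{f(U)}\to f_*\Lambda_U$ is an isomorphism.
\item[(iii)] If $\ell=p$ and $U=\{h\neq0\}$ for a nonzero multihomogeneous form $h$ over $\F_q$, then $\Lambda_U$ is the perfection of a Frobenius module which is a line bundle.
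\end{enumerate}
\end{lemma}
\begin{proof}
Note that $\varphi$ is the identity on the Zariski space of the $\F_q$-scheme $Y$. For $\ell\neq p$, take the inverse image on $Y_k$, tensored with $\Lambda$. Then (i) and (ii) follow from the finiteness and proper base change theorems.

Let $\ell=p$. A map $I\to\one$ is called idempotent if $I\otimes I\to I$ is an isomorphism. The idempotents of a stable presentably symmetric monoidal category form a frame. By Aoki's theorem \cite{Aok23}, colimit-preserving symmetric monoidal functors from sheaves of spectra on $Y$ to that category are the same as frame maps from the open sets of $Y$ to its idempotents. We apply this to $\cO^{\perf}$-modules. Idempotence, and the order relation between idempotents, can be tested after reduction. On $Y_k^{\perf}$ the radical ideals of the closed complements define a frame map. Indeed, $Y$ is noetherian, and $\cO_Z^{\perf}\otimes\cO_{Z'}^{\perf}=\cO_{Z\cap Z'}^{\perf}$ by \cite[Lemma 3.16]{BS17}. So it suffices to lift these ideals for the basic open sets $\{h\neq0\}$.

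Let $\pi_0\Lambda=W_s(k)$, and let $\tilde h$ be the $p^{s-1}$-th power of a lift of $h$. It is a section of a line bundle $\cL$ on $Y_\Lambda$, and $\varphi^*\tilde h=\tilde h^q$. The map $\tilde h^{q-1}:\varphi^*\cL^{-1}\to\cL^{-1}$ makes $\tilde h:\cL^{-1}\to\cO$ a map of Frobenius modules. The $\cO^{\perf}$-module $(\cL^{-1}\otimes\cO^{\perf})^{\perf}$ reduces to the ideal $(h^{1/q^\infty})$, so it is the required lift. It agrees with $(\cL^{-1})^{\perf}$, again by reduction. This gives the functor and (iii). Compatibility with projections and with $\varphi$ is an equality of frame maps, so it is automatically coherent.

The reduction of $\Lambda_U$ is $\fib(\cO_Z\to\cO_{Z\setminus U})^{\perf}$, where $Z$ is the closure of $U$. This corresponds to the constant sheaf $\F_p$ on $U_k$ under the Riemann--Hilbert correspondence, which commutes with proper direct images \cite[\S10.5]{BL19}. Hence (i) and (ii) follow.
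\end{proof}

Let $\cC$ be the lax limit over $T$ of the categories of $G$-graded $R_c$-modules in $\cD(Y_c)$. An object is a system $A=(A_c)$ with coherently compatible maps
\[
\rho^*A_c:=f^*A_c\otimes_{R_c}R_d\longrightarrow A_d\qquad(c\leq d).
\]
Replacing $Y_c$ by a point defines $\cA$, and we use the same construction for $Y_c\times Y_c$. Tensor products are computed vertex by vertex. So are the inverse and direct images for the maps of diagrams $\pi:Y\to\mathrm{pt}$, $\varphi$, the diagonal $\Delta$, and the projections $p_1,p_2:Y\times Y\to Y$. We need three standard facts about lax limits over a finite poset.
\begin{enumerate}
\item[(L1)] Every $A$ has a natural filtration whose graded pieces are the $A_c$, each placed at the single vertex $c$.
\item[(L2)] The spectrum $\Hom(A,A')$ has a natural filtration with one graded piece for each chain $c<\dots<d$ in $T$, the case $c=d$ included. That piece is a shift of $\Hom(\rho^*A_c,A'_d)$.
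\item[(L3)] $\Hom(\one,A)=\varprojlim_c\Hom(\one,A_c)$. In particular, $\pi_0\End_{\cA}(\one)=\Lambda^0(B)$.
\end{enumerate}
The \emph{defects} of $A\in\cC$ are the objects
\[
C_{c,d}(A)=\cofib(A_c\otimes_{R_c}R_d\to f_*A_d).
\]
They commute with colimits and with $\varphi_*$.

Let $\cJ\in\cC$ be the realization of $\Sigma^\infty J$. It is a bijective Frobenius module. We define the cohomology of the family to be
\[
W=\pi_*\cJ,\qquad F=\pi_*(u).
\]
Let $\Phi_c\subset Y_c$ be the finite closed subset whose $k$-points are $Y_c(\F_Q)$. We have $f(\Phi_d)\subset\Phi_c$. Since $X_d\to X_c$ is bijective on $k$-points,
\begin{equation}\label{eq-fixed}
X_d\cap f^{-1}(\Phi_c)=X_d\cap\Phi_d .
\end{equation}
Let $\cJ_\Phi$ be the realization of the restriction of $J$ to $\Phi$. Put $\cJ'=\fib(\cJ\to\cJ_\Phi)$ and $W'=\pi_*\cJ'$. These depend on $m$.

\begin{proposition}\label{prop-dualizable}
The defects of $\cJ$, $\cJ_\Phi$ and $\cJ'$ vanish, and their images under $\pi_*$ are dualizable. Moreover, $\pi_0\End(W)$ has finite length.
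\end{proposition}
\begin{proof}
It suffices to check that $C_{c,d}(\cJ)$ vanishes after tensoring with $\Lambda_Z$ (over $\cO^{\perf}$ if $\ell=p$), for $Z$ running through a partition of $Y_c$. This is clear if $Z$ does not meet $X_c$. Let $Z$ be the image of $X_\alpha$, $\alpha\in S_i$, and let $U$ be its image in $Y_d$. By the projection formula, the map becomes $\Lambda_Z\to f_*\Lambda_U$ tensored with $R_d([\alpha])$, so Lemma \ref{lem-realization}(ii) applies. By (\ref{eq-fixed}), the same argument works for $\cJ_\Phi$.

Thus $W_c\otimes_{R_c}R_d\cong W_d$. Each $W_c$ is a perfect graded $R_c$-module by Lemma \ref{lem-realization}(i). Hence $W$ is dualizable, and likewise $\pi_*\cJ_\Phi$ and $W'$. Maps between perfect graded $R_d$-modules form a perfect $\Lambda$-module, so the last assertion follows from (L2).
\end{proof}

\begin{remark}\label{rmk-honest}
Suppose that $X$ is quasi-affine and that $\pi_1(B)$ acts on it by automorphisms of varieties. Then we can take $X_i=X$, with a single piece. Each $W_c$ is then a free module of rank one, tensored with a $\Lambda$-module whose reduction is $R\Gamma_c(X_k,\F_\ell)\otimes\kappa$. In particular, $W=0$ if $\ell=p$ and $X=\A^n$ with $n\geq1$.
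\end{remark}

\begin{proposition}\label{prop-count}
We have $\Tr(F^m\mid W)=N_m+\Tr(F^m\mid W')$.
\end{proposition}
\begin{proof}
By additivity of traces \cite{May01}, we must compute the trace on $\pi_*\cJ_\Phi$. The algebra $\Lambda_{\Phi_c}$ is the algebra of $\Lambda$-valued functions on $Y_c(\F_Q)$, and $\varphi^m$ acts trivially on it. For $\ell=p$ this holds because its reduction is \'etale over $k$. At a point of $Y_c(\F_Q)$, realization becomes the stalk functor tensored with $\Lambda$. The identification is unique, since both functors come from the same frame map.

Hence $F^m$ is the identity on $\pi_*\cJ_\Phi$, and $\pi_*\cJ_\Phi=\varpi_*L$. Here $\varpi$ is the covering of $T$ with fibres $X_c(\F_Q)$, and $L$ is the invertible module obtained by linearizing the $L_{c,x}$. The evaluation and coevaluation of $\varpi_*L$ factor through the diagonal summand $\varpi_*(L\otimes L^{-1})$. So the trace of its identity is the transfer of $\Tr(\mathrm{id}_L)$. Finally, $\Tr(\mathrm{id}_L)=1$, because the symmetry of $L\otimes L$ is already the identity on the underlying diagram of pointed sets.
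\end{proof}

It remains to show that $\Tr(F^m\mid W')=0$.

\section{Localization of the trace}\label{sec-localization}
Call $A\in\cC$ \emph{constructible} if each $A_c$ lies in the thick subcategory generated by the objects $E\otimes R_c(g)$. Here $E$ runs over the $\Lambda_U$ if $\ell\neq p$, and over the perfect complexes if $\ell=p$. This property is preserved by $\varphi_*$.

Let $\pi^!$ and $p_2^!$ be the right adjoints of $\pi_*$ and $p_{2*}$, and put $DA=\iHom(A,\pi^!\one)$. The pairing $\pi_*(DA\otimes A)\to\one$ and base change give a natural map
\[
\mu:DA\boxtimes N\longrightarrow\iHom(p_1^*A,p_2^!N).
\]
The same definitions make sense at a single vertex $c$. We denote the resulting map by $\mu^c$. It need not be the value of $\mu$ at $c$.

\begin{lemma}\label{lem-kunneth}
If $A$ and $N$ are constructible, then $\mu^c$ is an isomorphism.
\end{lemma}
\begin{proof}
By d\'evissage, and working degree by degree, we may omit $R_c$ and the grading, and assume that $A_c=E$ and $N_c=E'$ are generators as above.

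Let $\ell=p$. We test on the compact generators $E_1\boxtimes E_2$, with $E_1,E_2$ perfect. The two sides give $V^\vee\otimes\Hom(E_2,E')$ and $\Hom(V\otimes E_2,E')$, where $V=\pi_*(E_1\otimes E)$. These agree because $V$ is perfect.

Let $\ell\neq p$. The sections of $DE$ on an affine \'etale $Y_k$-scheme $Y'$ form the dual of the perfect module $R\Gamma_c(Y',E)$. So $D$ commutes with reduction. By d\'evissage we may replace $E'$ by a constructible $\F_\ell$-sheaf. Then $\mu^c$ is the K\"unneth isomorphism of \cite[III, 3.1]{SGA5}.
\end{proof}

By adjunction, maps $\Delta_*\one\to\iHom(p_1^*A,p_2^!N)$ are the same as maps $A\to N$.

\begin{proposition}\label{prop-kernel}
Let $A$ be a constructible Frobenius module whose defects have exponent $e$. Put $b=2|T|^2e$, where $|T|$ denotes here the number of elements of $T$. Then there is a map
\[
\xi:\Delta_*\one\longrightarrow DA\boxtimes\varphi^b_*A
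\]
such that $\mu\circ\xi$ corresponds to $u^b:A\to\varphi_*^bA$. If the defects vanish, then also $(DA)_c=D(A_c)$.
\end{proposition}
\begin{proof}
Fix $N=\varphi^b_*A$, and let $\Theta(A')$ be the cofibre of $\mu$, as a contravariant functor of a constructible $A'$. We claim that $\Theta$ has a natural filtration of length $2|T|^2$, each graded piece of which is an exact functor of one defect of $A'$.

Evaluation at $c$ has a left adjoint $c_!$, with $(c_!K)_d=\rho^*K$ for $d\geq c$, and $0$ otherwise. We have
\[
\Hom\big(K,\iHom(p_1^*A',p_2^!N)_c\big)=\Hom(K',N),\qquad K'=p_{2*}(c_!K\otimes p_1^*A').
\]
Replacing $K'$ by $c_!K'_c$ gives $\Hom(K,\iHom(p_1^*A'_c,p_2^!N_c))$ instead. By base change and the projection formula, the cofibre of $c_!K'_c\to K'$ has value
\[
f^*p_{2*}\big(K\otimes p_1^*C_{c,d}(A')\big)
\]
at $d>c$, and is zero elsewhere. Filter this cofibre by (L1) and apply $\Hom(-,N)$. The resulting functors of $K$ send colimits to limits, so they are representable. Hence the fibre of
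\[
\iHom(p_1^*A',p_2^!N)_c\longrightarrow\iHom(p_1^*A'_c,p_2^!N_c)
\]
has a natural filtration of length at most $|T|$ of the required kind. The same argument, with the second factor replaced by a point, applies to $(DA')_c\to D(A'_c)$. This also proves the last assertion. By Lemma \ref{lem-kunneth}, $\Theta(A')_c$ has such a filtration of length $2|T|$, and (L1) gives the claim.

The map $u^b$ is a composite of $2|T|^2$ maps, each null on all the defects. By (N), $\Theta(N)\to\Theta(A)$ is null. The obstruction to finding $\xi$ is the image under this map of the obstruction for $\mathrm{id}_N$, so it vanishes.
\end{proof}

Let $\gamma=(\mathrm{id},\varphi^m):Y\to Y\times Y$. For $m\geq b$ we define the \emph{local class}
\begin{equation}\label{eq-local}
\sigma_m:\ \one\to\gamma^*\Delta_*\one\xrightarrow{\gamma^*\xi}DA\otimes\varphi^{m*}\varphi^b_*A\to DA\otimes\varphi^{(m-b)*}A\xrightarrow{u^{m-b}}DA\otimes A .
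\end{equation}

\begin{proposition}\label{prop-localization}
In the situation of Proposition \ref{prop-kernel}, let $A\to\cJ'$ be a map of Frobenius modules. Suppose that $F^{e'}$ is null on the fibre of $r:\pi_*A\to W'$, and that $m\geq b+e'$. If $\sigma_m=0$, then $\Tr(F^m\mid W')=0$.
\end{proposition}
\begin{proof}
Put $V=\pi_*A$ and $V^\vee=\pi_*DA=\iHom(V,\one)$. By the K\"unneth formula, $\xi$ gives a map $\theta:\one\to V^\vee\otimes V$. The endomorphism of $V$ attached to $\theta$ is $F^b$. The image of $\sigma_m$ under $\pi_*(DA\otimes A)\to\one$ is $\ev\circ(1\otimes F^{m-b})\circ\theta$.

By hypothesis, $F^{e'}=sr$ on $V$ for some $s:W'\to V$. Then $(rs-F^{e'})r=0$, so $rs-F^{e'}$ factors through the cofibre of $r$. Hence $(rs-F^{e'})F^{e'}=0$. As $F$ is invertible on $W'$, we get $rs=F^{e'}$.

Put $n=m-b-e'$. On $W'$ we have $F^m=rF^{n+b}s$, and this is the endomorphism attached to $(s^\vee\otimes rF^n)\circ\theta$. Therefore
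\[
\Tr(F^m\mid W')=\ev\circ(s^\vee\otimes rF^n)\circ\theta=\ev\circ(1\otimes srF^n)\circ\theta=\ev\circ(1\otimes F^{m-b})\circ\theta=0.\qedhere
\]
\end{proof}

\section{Proof of the trace formula}\label{sec-proof}

\subsection{The case $\ell\neq p$}
We take $A=\cJ'$, so that $b=e'=0$. We must show that $\sigma_m=0$.

Give $k$ the trivial absolute value. We use three results of Berkovich \cite{Ber93} on $\ell$-primary torsion sheaves. Analytification preserves the cohomology of proper varieties (Corollary 7.1.4). The stalks of a proper direct image are the cohomology of the geometric fibres (Theorem 5.3.1). Cohomology is invariant under extension of algebraically closed ground fields (Theorem 7.6.1). By d\'evissage these apply to bounded sheaves of $\Lambda$-modules.

\begin{lemma}\label{lem-cone}
Let $k'\supset k$ be an algebraically closed field with the trivial absolute value. Let $\mathbb{D}=\{|t_a|\leq r_a\}\subset\A^{n,\an}_{k'}$ be a polydisc with $0\leq r_a\leq1$. Let $\cF$ be a constructible $\F_\ell$-sheaf on $\A^n_{k'}$ which vanishes on the subspace $\{t_a=0\mbox{ whenever }r_a<1\}$. Then $R\Gamma(\mathbb{D},\cF^{\an})=0$.
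\end{lemma}
\begin{proof}
Discard the coordinates with $r_a=0$. We may assume that some $r_a<1$ remains. On the unit polydisc put $v=\max_{r_a<1}|t_a|^{w_a}$, where $r_a^{w_a}=1/2$. Then $\mathbb{D}=\{v\leq1/2\}$. Let $\mathcal{G}$ be the derived direct image of $\cF^{\an}$ on the underlying topological space.

Since $k'$ is trivially valued, every power $x^\tau$, $\tau>0$, of a seminorm $x$ is again a point. We claim that the cohomology sheaves of $\mathcal{G}$ are constant along $\tau\mapsto x^\tau$. The stalk at $x^\tau$ is the Galois cohomology of the completed residue field $\mathcal{H}(x)$ \cite[Proposition 4.2.4]{Ber93}, and this field does not depend on $\tau$. It has the same Galois group as the henselization of the algebraic residue field. So each class is defined on an \'etale $\A^n$-scheme equipped with an $\mathcal{H}(x)$-point above $x$. This point gives a continuous lift of the whole path. Along the lift the \'etale map is a local isomorphism \cite[Theorem 3.4.1]{Ber93}. So the class defines a section along the path, which proves the claim.

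For $0<s<1/2$, the map $(x,\tau)\mapsto x^\tau$ identifies $\{s\leq v\leq1/2\}$ with the product of $\{v=s\}$ and a compact interval. By the claim, these two sets have the same cohomology. By Mayer--Vietoris, $R\Gamma(\mathbb{D},\mathcal{G})=R\Gamma(\{v\leq s\},\mathcal{G})$. Letting $s\to0$ and using compactness, this equals $R\Gamma(\{v=0\},\mathcal{G})=0$.
\end{proof}

Let $\dist$ be the chordal distance on $\PP^1$,
\[
\dist([y_0:y_1],[z_0:z_1])=\frac{|y_0z_1-y_1z_0|}{\max(|y_0|,|y_1|)\max(|z_0|,|z_1|)},
\]
and put $\delta(y)=\dist(y,\varphi^my)$. Consider the closed set
\[
\Xi_1=\{(y,z):\ \dist(z,\varphi^my)\leq\delta(y)^2,\ \ \dist(z,y)\geq\delta(y)\}\subset(\PP^1\times\PP^1)^{\an}.
\]
It contains the graph of $\varphi^m$, and it meets the diagonal exactly in $\PP^1(\F_Q)$.

Let $y\in\PP^1(K)$, with $K$ complete and algebraically closed. If $\delta(y)<1$, then $y$ reduces to a point $z_0\in\PP^1(\F_Q)$. Since $\dist(\varphi^my,z_0)=\dist(y,z_0)^Q$, we have $\delta(y)=\dist(y,z_0)$. The fibre of $\Xi_1$ over $y$ is then the closed disc of radius $\delta(y)^2$ about $z_0$. If $\delta(y)=1$, the fibre is the complement of the residue disc of $y$.

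Let $\Xi_c\subset(Y_c\times Y_c)^{\an}$ be defined by imposing $\Xi_1$ in each coordinate. These sets form a closed subdiagram. Let $H$ be the analytification of the degree $0$ part of $DA\boxtimes A$. By Proposition \ref{prop-kernel}, $H_d$ is a finite extension of sheaves $D(\Lambda_{U'})\boxtimes\Lambda_U$ with $U\subset X_d\setminus\Phi_d$. In particular it is bounded. Put $N=p_{1*}(H\otimes\Lambda_\Xi)$.

\begin{lemma}\label{lem-vanishing}
For $c\leq d$, the sheaf $N_d$ vanishes on a neighbourhood of $f^{-1}(\Phi_c)$ in $Y_d^{\an}$.
\end{lemma}
\begin{proof}
Take the neighbourhood where $\delta<1$ in all the coordinates of $Y_c$, and let $y$ be a $K$-point of it. The stalk of $N_d$ at $y$ is a finite extension of shifts of complexes $R\Gamma(\Xi_y,\F_{\ell,U})$. Here $\Xi_y$ is the fibre of $\Xi_d$, and $U$ is as above.

Choose a subfield $k'\supset k$ of the valuation ring of $K$ which maps onto the residue field. Make a change of coordinates in $\mathrm{PGL}_2(k')$ in each factor. By the description of the fibres of $\Xi_1$, we can arrange that $\Xi_y$ is the base change to $K$ of a polydisc as in Lemma \ref{lem-cone}. In the coordinates of $Y_c$, the radii are less than $1$ and the centres are $\F_Q$-points. So the subspace in that lemma lies in $f^{-1}(\Phi_c)$, which does not meet $U$ by (\ref{eq-fixed}). Hence the stalk is zero.
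\end{proof}

We can test the vanishing of $\sigma_m$ after analytification, by (L3). Restrict $\xi$ to $\Xi$ and apply $p_{1*}$. Since $\Xi$ contains the graph and meets the diagonal in $\Phi$, the section of $\gamma^*H$ occurring in (\ref{eq-local}) factors as
\[
\Lambda\to\Lambda_\Phi\to N\to\gamma^*H .
\]
By Lemma \ref{lem-vanishing} and (L2), $\Hom(\Lambda_\Phi,N)=0$. Thus $\sigma_m=0$, and Propositions \ref{prop-localization} and \ref{prop-count} give Theorem \ref{thm-trace} for $\ell\neq p$.

\subsection{The case $\ell=p$}
Here $\cJ$ need not be constructible. A \emph{model} of a bijective Frobenius module $\cF$ is a map $A^0\to\cF$ from a constructible Frobenius module which induces $(A^0)^{\perf}\cong\cF$. We use this notion both in $\cC$ and at a single vertex.

\begin{lemma}\label{lem-model}
\begin{enumerate}
\item[(i)] A map between objects which have models lifts to a map between suitable models.
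\item[(ii)] Any two models of $\cF$ map to a third, and the cofibres of these maps have finite exponent.
\item[(iii)] $\cJ$ has a model.
\end{enumerate}
\end{lemma}
\begin{proof}
A constructible object $A^0$ is compact, by (L2). Maps of Frobenius modules $A^0\to N$ form the equalizer of $\Hom(A^0,N)\rightrightarrows\Hom(A^0,\varphi_*N)$, so $A^0$ is also compact as a Frobenius module. Thus a map $A^0\to(A^1)^{\perf}$ factors through some $\varphi^n_*A^1$, which is a model if $A^1$ is one. This gives (i) and the maps in (ii). The cofibres in (ii) are compact with zero perfection, so they have finite exponent.

By (i), objects with models are closed under cofibres and extensions. By (L1), $\cJ$ is a finite extension of objects $\Lambda_U\otimes R_c(g)$, each placed at one vertex. By Mayer--Vietoris, $\Lambda_U$ is obtained by finitely many cofibres from the objects in Lemma \ref{lem-realization}(iii). This proves (iii).
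\end{proof}

Fix a model $A^0\to\cJ$, independently of $m$. The object $\cJ_\Phi$ is constructible, since each $\Lambda_{U\cap\Phi_c}$ reduces to a finite sum of skyscraper sheaves. Put
\[
A=\fib(A^0\to\cJ_\Phi).
\]
This is a constructible Frobenius module, and it maps to $\cJ'$.

By Proposition \ref{prop-dualizable}, the defects of $A$ are those of $A^0$. They are compact with zero perfection, so they have an exponent $e$ independent of $m$. Likewise, the fibre of $\pi_*A\to W'$ is the fibre of $\pi_*A^0\to W$. It is compact and its colimit along $F$ is zero, so it is killed by some $F^{e'}$ with $e'$ independent of $m$. Thus Section \ref{sec-localization} applies to $A$, with $b$ and $e'$ independent of $m$.

The object $\gamma^*\Delta_*\one$ is the structure sheaf of the fixed scheme of $\varphi^m$ on $Y_\Lambda$, tensored with $R$. This scheme is stable under $\varphi$ and reduces to $\Phi_k$. For $c\leq d$, let $\Psi\subset Y_{d,\Lambda}$ be the inverse image of the fixed scheme in $Y_{c,\Lambda}$. Restriction to $\Psi$ commutes with $\varphi^*$, so it acts on Frobenius modules and preserves exponents.

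\begin{lemma}\label{lem-uniform}
There is an $e''$, independent of $m$, $c$ and $d$, such that $A_d|_\Psi$ has exponent $e''$.
\end{lemma}
\begin{proof}
Fix $c\leq d$. Let $\cF$ be the realization of a Zariski sheaf on $Y_d$, with a model $A^1$. Call $\cF$ good if $\fib(A^1\to\cF_\Phi)|_\Psi$ has an exponent independent of $m$. By Lemma \ref{lem-model}, this does not depend on the model, and it is stable under extensions of Zariski sheaves. We must show that $\cJ_d$ is good. So it suffices to treat $\Lambda_U$, for $U\subset X_d$ locally closed. Since $\Lambda$ is a finite extension of shifts of $k$, we may also assume $\Lambda=k$.

Let $Z$ be the closure of $U$ and let $Z'=Z\setminus U$, both reduced. We take the model $\fib(\cO_Z\to\cO_{Z'})$. The object in question is then the restriction to $\Psi$ of the total fibre of the square formed by the $\cO_E$, for
\[
E=Z,\quad Z',\quad Z\cap\Phi_d,\quad Z'\cap\Phi_d .
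\]
We claim that for each such $E$ the fibre of
\[
\cO_E\otimes\cO_\Psi\longrightarrow\cO_{(E\cap\Psi)_{\mathrm{red}}}
\]
has an exponent independent of $m$. The source is a sheaf of simplicial commutative rings, with at most $\dim Y_c+1$ nonzero homotopy sheaves. Frobenius is zero on the higher ones \cite[Proposition 11.6 and its proof]{BS17}. For $E=Z$ or $Z'$, the scheme $E\cap\Psi$ is a disjoint union of closed fibres of the fixed morphism $E_k\to Y_{c,k}$. The orders of nilpotence of the nilradicals of these fibres are bounded, by generic flatness and noetherian induction. In the other two cases $E\cap\Psi$ is reduced. The claim follows from the Postnikov filtration.

By (\ref{eq-fixed}), $(Z\cap\Psi)_{\mathrm{red}}$ is the disjoint union of $(Z'\cap\Psi)_{\mathrm{red}}$ and the finite scheme $U\cap\Phi_d$. So the square formed by the four sheaves $\cO_{(E\cap\Psi)_{\mathrm{red}}}$ has zero total fibre. This proves the lemma.
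\end{proof}

Now consider the functor
\[
N\longmapsto\Hom(\gamma^*\Delta_*\one,\ DA\otimes N).
\]
By (L2), it has a filtration whose length $n$ depends only on $T$. The graded pieces are shifts of $\Hom(\cO_\Psi\otimes R_d,(DA)_d\otimes N_d)$. The complex $\cO_\Psi$ is perfect, and its dual is an $\cO_\Psi$-module. So each graded piece depends only on $N_d|_\Psi$.

By Lemma \ref{lem-uniform}, every map $\varphi^{(a+e'')*}A\to\varphi^{a*}A$ induced by $u$ is therefore sent to zero by all the graded pieces. By (N), the functor sends $u^{m-b}:\varphi^{(m-b)*}A\to A$ to zero once $m\geq b+ne''$. In view of (\ref{eq-local}), this gives $\sigma_m=0$. Propositions \ref{prop-localization} and \ref{prop-count} now yield
\[
N_m=\Tr(F^m\mid W)\qquad\mbox{for all }m\geq b+\max(e',ne'').
\]
This completes the proof of Theorem \ref{thm-trace}.

\end{document}
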